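\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\sym}{\mathbb S}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IX}{\mathrm{I}X}

\title{On the gluing axiom for admissible $G$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

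\begin{abstract}
We give a short proof of Petersen's theorem that the Gromov--Witten classes of a global quotient $[X/G]$ form a $G$-equivariant CohFT, in its strong form for Chow correspondences. The gluing axiom is deduced from a count of nodes and from the chain rule. No splitting theorem for stable maps is used as input, nor is any local description of the stabilization morphism. We also verify the axioms concerning the flat identity.
\end{abstract}

\maketitle

\section{Introduction}

A cohomological field theory (CohFT), in the sense of Kontsevich and Manin \cite{KM}, is a system of classes on the spaces $\MM_{g,n}$ which is compatible with gluing curves along marked points. That the Gromov--Witten classes of a smooth projective variety form such a system is a theorem of Behrend \cite{Beh}, building on \cite{BM,BF}.

For a finite group $G$ there is the parallel notion of a $G$-CohFT, due to Jarvis, Kaufmann and Kimura \cite{JKK}, in which pointed admissible $G$-covers take the place of pointed curves. They announced that a smooth projective $G$-variety $X$ gives an example, whose state space is the stringy cohomology $H^\bullet(X,G)$ of Fantechi and G\"ottsche \cite{FG}. This was proved by Petersen \cite{Pet} in a stronger form: the inertia variety of $X$ is an algebra over the modular operad of admissible covers, in the category of Chow correspondences.

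Petersen's proof, the only one we know of, draws on two pieces of Gromov--Witten theory. One is the splitting theorem for twisted stable maps \cite[Propositions 5.3.1 and 5.3.2]{AGV}, which involves gluing twisted curves along gerbes and evaluating in the rigidified inertia stack, and which has to be translated back to pointed covers. The other is Behrend's proof of the isogeny axiom, which has to be carried over from curves to covers. Behrend shows that stabilization is flat, and that the pullback of a gluing map along it has irreducible source, birational to a product of stacks of prestable curves \cite[Propositions 3 and 8]{Beh}.

We replace these inputs by two observations. The first is that \emph{an unstable curve with singular stabilization has at least two nodes}. Such curves occur in codimension two, so they do not affect an identity between divisors. We may therefore compute where stabilization is the identity map, and questions of flatness, irreducibility and multiplicity do not come up. The second is that \emph{only one square needs to commute} when one compares the obstruction theories of a map before and after cutting a node, and that this square is the chain rule. The rest of the usual diagram of triangles can be filled in arbitrarily, since the outcome is computed by a Segre class. With these observations the gluing axiom follows in about a page from formal properties of virtual pullbacks, for separating and non-separating nodes at once.

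The setting of the argument is inherited. Working relative to prestable curves, the comparison map $h$ and the fact that it is invertible over stable curves, and the use of the normalization sequence all come from \cite{Beh}; the stack $B$ below is the one in \cite{Pet}. The passage from an identity of fundamental classes to one of virtual classes is the mechanism of Costello's pushforward formula \cite{Cos,HW}, in the form given to it by Manolache \cite{Man}. The second observation rests on Fulton's formula for the Gysin map, and is a simple instance of Siebert's principle \cite{Sie} that a virtual class sees only the $K$-class of an obstruction theory.

The article is organized as follows. Section \ref{background} recalls the moduli stacks and their obstruction theories. Section \ref{virtual} states the intersection theory that we use and proves the lemma behind the second observation. In Section \ref{cohfts} we prove the theorem. The operadic formulation in \cite{Pet} sets aside the two axioms of \cite{JKK} about the flat identity; we check these in a final subsection, on which the gluing axiom does not depend.

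\section{Background}\label{background}

We work over $\mathbb C$, with rational coefficients for Chow groups and cohomology. Throughout, $G$ is a finite group acting on a smooth projective variety $X$. For $\gamma\in G$ the fixed locus $X^\gamma=X^{\gamma^{-1}}$ is smooth, with tangent bundle the $\gamma$-invariant part of $T_X|_{X^\gamma}$. Ranks and virtual dimensions are understood to be locally constant functions.

\subsection{Prestable covers}

\begin{defn}
A \emph{corolla} is a tuple $\tau=(g;m_1,\dots,m_n)$ with $g\geq0$ and $m_i\in G$. It is \emph{stable} if $2g-2+n>0$. We write $\fM_\tau$ for the stack of admissible $G$-covers $P\to C$ of connected prestable $n$-pointed curves of genus $g$, with a point $x_i\in P$ of monodromy $m_i$ chosen over the $i$th marking. We put $X^\tau=\prod_iX^{m_i}$.
\end{defn}

Thus $P$ is a nodal curve, $C=P/G$, and the action is free except over markings and nodes. The stabilizer of $x_i$ is generated by $m_i$, which acts on the tangent line by $\exp(2\pi\sqrt{-1}/\operatorname{ord}m_i)$. Near a node a family of covers has the form $zw=t$, with cyclic stabilizer acting by $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$.

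We take the following foundational facts from \cite{AV,ACV,Ols,JKK}. The stack $\fM_\tau$ is algebraic and smooth of pure dimension $3g-3+n$, and has affine stabilizers if $(g,n)\neq(1,0)$. The parameters $t$, one for each node of $C$, are part of a coordinate system on a versal deformation. In particular,
\begin{equation}\label{codim}
\text{the locus where $C$ has at least two nodes has codimension $\geq2$.}
\end{equation}
If $\tau$ is stable, the covers with $C$ stable form an open substack $\MM_\tau\subset\fM_\tau$, which is a proper Deligne--Mumford stack. There is a stabilization morphism
\[ s\colon\fM_\tau\to\MM_\tau, \]
equal to the identity on $\MM_\tau$. It successively contracts the unstable rational components of $C$, together with the rational curves lying over them.

\subsection{Gluing}

Let $\Gamma$ be a connected graph with one edge, whose one or two vertices are stable corollas, and whose half-edges are labelled $\gamma$ and $\gamma^{-1}$, in this order. Let $\tau$ be the corolla obtained by contracting the edge. We write $\fM_\Gamma$ and $\MM_\Gamma$ for the products of the stacks attached to the vertices. An object of $\fM_\Gamma$ is a cover $\widetilde P\to\widetilde C$ with two distinguished points $x,x'\in\widetilde P$, both with stabilizer $\langle\gamma\rangle$. Identifying $ax$ with $ax'$ for all $a\in G$ gives a cover $P\to C$ and an equivariant map $\nu\colon\widetilde P\to P$. This defines the gluing morphism $\fM_\Gamma\to\fM_\tau$. Note that $\dim\fM_\Gamma=\dim\fM_\tau-1$.

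\begin{lem}\label{gluing}
The gluing morphism is representable and finite, and commutes with stabilization. The preimage of $\MM_\tau$ is $\MM_\Gamma$.
\end{lem}

\begin{proof}
Let $P$ be a cover over a scheme $S$. Its scheme of nodes, given locally by $z=w=0$, is finite over $S$, and so is the \'etale double cover parametrizing a node with an ordering of its branches. Normalizing along the orbit of such a node undoes the gluing. Hence $S\times_{\fM_\tau}\fM_\Gamma$ is the open and closed part of this double cover on which the normalized cover has type $\Gamma$.

The curves $C$ and $\widetilde C$ have the same normalization, with the same special points. They therefore have the same unstable components, and this persists after each contraction. So $C$ is stable exactly when $\widetilde C$ is, and gluing the stabilizing contraction of $\widetilde P$ gives that of $P$.
\end{proof}

We denote the restriction of the gluing morphism by $\gl\colon\MM_\Gamma\to\MM_\tau$.

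\subsection{Stable maps}

\begin{defn}
For $\beta\in H_2(X/G,\mathbb Z)$, let $K_\tau(\beta)$ be the stack of covers in $\fM_\tau$ with an equivariant map $f\colon P\to X$, such that $C\to X/G$ is a stable map of class $\beta$. Let $\rho\colon K_\tau(\beta)\to\fM_\tau$ forget $f$, and let $\ev\colon K_\tau(\beta)\to X^\tau$ be evaluation at the $x_i$.
\end{defn}

This is a proper Deligne--Mumford stack \cite{AV,JKK}, and $\rho$ is representable. To describe its obstruction theory, consider any proper flat family $\fP\to\fS$ of nodal curves with $G$-action, its pullback $\pi\colon P\to S$ along some $S\to\fS$, and an equivariant map $f\colon P\to X$. Put
\[ E(f)=\big((\mathbf R\pi_*f^*T_X)^G\big)^\vee. \]
By the projection formula,
\begin{equation}\label{adj}
\Hom(E(f),L_{S/\fS})=\Hom(f^*\Omega_X,\pi^*L_{S/\fS})^G,
\end{equation}
where $L$ is the cotangent complex. Let $\phi(f)\colon E(f)\to L_{S/\fS}$ correspond to the differential $df\colon f^*\Omega_X\to L_{P/\fP}=\pi^*L_{S/\fS}$. This construction is compatible with base change in $S$ and in $\fS$. For the universal map over $K_\tau(\beta)$ it is a perfect obstruction theory for $\rho$, and it defines $[K_\tau(\beta)]^\vir$; see \cite[Section 6]{BF} and \cite[Section 4.5]{AGV}. (The latter works relative to the stack of twisted curves. Since $\fM_\tau$ is \'etale over that stack, the class is the same.)

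Now let $\nu\colon\widetilde\fP\to\fP$ be an equivariant morphism between two such families over $\fS$. The map $f^*T_X\to\mathbf R\nu_*\nu^*f^*T_X$ induces $a_\nu\colon E(f\nu)\to E(f)$. Under \eqref{adj}, composition with $a_\nu$ is pullback along $\nu$. So the chain rule $d(f\nu)=\nu^*df$ reads
\begin{equation}\label{chain}
\phi(f)\circ a_\nu=\phi(f\nu).
\end{equation}

\section{Virtual pullbacks}\label{virtual}

Curves play no role in this section. All stacks are of finite type with affine stabilizers, and $A_\bullet$ denotes Kresch's Chow groups, which for Deligne--Mumford stacks agree with those of \cite{Vis}.

\subsection{Formal properties}

Let $\rho\colon K\to\fS$ be representable. A \emph{perfect obstruction theory} for $\rho$ is a map $E\to L_{K/\fS}$, with $E$ perfect of amplitude $[-1,0]$, which is bijective on $H^0$ and surjective on $H^{-1}$. For every $\fS'\to\fS$ it defines a \emph{virtual pullback}
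\[ \rho^!\colon A_\bullet(\fS')\to A_\bullet(K\times_\fS\fS'). \]
If $\fS'$ is equidimensional, then $\rho^![\fS']$ is the virtual class of the pulled back obstruction theory \cite{Man}. The refined Gysin map of a representable morphism of smooth stacks is the special case $E=L_{K/\fS}$. We use three general facts.

\begin{itemize}
\item[(V1)] If $Z\subset\fS$ is closed and $\dim Z<k$, then $A_k(\fS)\to A_k(\fS\setminus Z)$ is an isomorphism \cite[Theorem 2.1.12 (iv), (v)]{Kre}.
\item[(V2)] Virtual pullbacks commute with finite pushforward, with flat pullback, and with each other \cite[Theorems 4.1 and 4.3]{Man}.
\item[(V3)] Let $i\colon B\to K$ be representable. Suppose that $\rho$, $\rho i$ and $i$ have perfect obstruction theories which together form a morphism from a distinguished triangle to $i^*L_{K/\fS}\to L_{B/\fS}\to L_{B/K}$. Then $(\rho i)^!=i^!\rho^!$ \cite[Theorem 4.8]{Man}; cf.\ \cite{KKP}.
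\end{itemize}

We also use that Gysin maps and flat pullbacks commute with proper pushforward of Deligne--Mumford stacks \cite{Vis}.

\subsection{A criterion for comparing virtual classes}

Let $K$ be a Deligne--Mumford stack, representable over an equidimensional stack $\fS$. Let $i\colon B\to K$ be a base change of a closed embedding $\Delta$ of smooth varieties, and let $V$ be the pullback to $B$ of the normal bundle of $\Delta$.

\begin{lem}\label{square}
Suppose given a commutative square
\[
\begin{CD}
i^*E_K @>a>> E_B\\
@VVV @VVV\\
i^*L_{K/\fS} @>>> L_{B/\fS}
\end{CD}
\]
whose vertical arrows come from perfect obstruction theories for $K$ and $B$ over $\fS$, and whose lower arrow is the natural one. If the cone of $a$ is isomorphic to $V^\vee[1]$, then $[B]^\vir=\Delta^![K]^\vir$.
\end{lem}

\begin{proof}
Choose any $\psi\colon V^\vee[1]\to L_{B/K}$ which completes the square to a morphism of distinguished triangles. Both complexes have $H^0=0$. With $J$ the ideal of $B$ in $K$, we get a diagram with exact rows
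\[
\begin{CD}
H^{-1}(E_B) @>>> V^\vee @>>> H^0(i^*E_K) @>>> H^0(E_B)\\
@VVV @VV{\psi}V @VVV @VVV\\
H^{-1}(L_{B/\fS}) @>>> J/J^2 @>>> H^0(i^*L_{K/\fS}) @>>> H^0(L_{B/\fS}).
\end{CD}
\]
The first vertical arrow is surjective and the last two are bijective, so the second is surjective. Thus $\psi$ is a perfect obstruction theory for $i$, and (V3) gives $[B]^\vir=i^!_\psi[K]^\vir$.

Let $Z\subset K$ be an integral closed substack. Both $i^!_\psi[Z]$ and $\Delta^![Z]$ are defined by embedding the normal cone of $Z\cap B$ in $Z$ as a subcone of $V$ and intersecting with the zero section. The two embeddings may differ. But for any embedding the result is
\[ \{c(V)\cap s(Z\cap B,Z)\}_{\dim Z-\rk V}, \]
where $s(Z\cap B,Z)$ is the Segre class; see \cite[Example 4.1.8, Proposition 6.1(a)]{Ful}, whose proof is the same for Deligne--Mumford stacks. Hence $i^!_\psi=\Delta^!$.
\end{proof}

\section{Equivariant CohFTs}\label{cohfts}

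\subsection{The axioms}

Let $\Theta$ be the Novikov ring of formal sums $\sum c_\beta q^\beta$ over effective curve classes $\beta\in H_2(X/G,\mathbb Z)$. A Chow class with coefficients in $\Theta$ will mean such a sum in which the $c_\beta$ are Chow classes. The \emph{inertia variety} is $\IX=\coprod_{m\in G}X^m$.

Suppose that for each stable corolla we have a class $I_\tau$ on $\MM_\tau\times X^\tau$, with coefficients in $\Theta$. For a one-edge graph $\Gamma$ as above, put $Y=X^\gamma$, and let $I_\Gamma$ be the exterior product of the classes at the vertices. It lives on $\MM_\Gamma\times X^\tau\times Y\times Y$. Let $\Delta\colon Y\to Y\times Y$ be the diagonal, and $p\colon\MM_\Gamma\times X^\tau\times Y\to\MM_\Gamma\times X^\tau$ the projection.

\begin{defn}\label{algebra}
The correspondences $I_\tau$ make $\IX$ an \emph{algebra over the operad of admissible covers} if they are equivariant for the actions of $G^n\rtimes\sym_n$, and if for every $\Gamma$
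\begin{equation}\label{axiom}
(\gl\times\id)^*I_\tau=p_*(\id\times\Delta)^*I_\Gamma.
\end{equation}
\end{defn}

\begin{rem}
This is the definition in \cite{Pet}, written out. The structure maps of a modular operad are generated by isomorphisms and contractions of single edges, and by equivariance it is enough to treat edges whose labels are paired by the identity of $G$. For such an edge, the two sides of \eqref{axiom} are the two composite correspondences which a morphism to the endomorphism operad of $\IX$ is required to make equal.
\end{rem}

For the cohomological version, let $\tau^+$ be $\tau$ with one more leg, labelled by the identity $e\in G$, and let $u\colon\MM_{\tau^+}\to\MM_\tau$ be the forgetful map. Let $\xi_\gamma$ be the point of $\MM_{(0;\gamma,\gamma^{-1},e)}$ given by $P=G\times_{\langle\gamma\rangle}\mathbb P^1$, with $x_1,x_2,x_3$ the points $0,\infty,1$ of the identity component. It is isolated and has no nontrivial automorphisms.

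\begin{defn}[{\cite[Definition 4.1]{JKK}}]\label{cohft}
Let $\cH=\bigoplus_m\cH_m$ be a $G$-graded $G$-module, with an invariant vector $\mathbf 1\in\cH_e$ and an invariant nondegenerate (super)symmetric form $\eta$ pairing $\cH_m$ with $\cH_{m^{-1}}$. A \emph{$G$-CohFT} on $\cH$ consists of maps $\Lambda_\tau\colon\bigotimes_i\cH_{m_i}\to H^\bullet(\MM_\tau)$ such that:
\begin{enumerate}
\item[(a)] they are equivariant for $G^n\rtimes\sym_n$;
\item[(b)] $\gl^*\Lambda_\tau$ is obtained from the maps at the vertices of $\Gamma$ by inserting the inverse of $\eta$ at the edge;
\item[(c)] $\Lambda_{\tau^+}(v_1,\dots,v_n,\mathbf 1)=u^*\Lambda_\tau(v_1,\dots,v_n)$;
\item[(d)] the value of $\Lambda_{(0;\gamma,\gamma^{-1},e)}(v,w,\mathbf 1)$ at $\xi_\gamma$ is $\eta(v,w)$.
\end{enumerate}
\end{defn}

\subsection{The Gromov--Witten correspondences}

\begin{thm}[Petersen]\label{main}
The classes
\[ I_\tau=\sum_\beta(s\rho,\ev)_*[K_\tau(\beta)]^\vir\,q^\beta \]
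make $\IX$ an algebra over the operad of admissible covers.
\end{thm}

\begin{proof}
The group $G^n\rtimes\sym_n$ moves and renumbers the points $x_i$. It changes neither $P$ nor $f$, so it preserves the virtual classes. Since $s\rho$ and $\ev$ are equivariant, so are the $I_\tau$.

Fix $\Gamma$ and $\beta$, and write $K=K_\tau(\beta)$. Let $K_\Gamma$ be the stack of stable maps of total class $\beta$ from covers in $\fM_\Gamma$. If $\Gamma$ has two vertices, this is a finite disjoint union of products, indexed by the splittings of $\beta$. Virtual classes are multiplicative \cite[Proposition 7.4]{BF}, so in either case $[K_\Gamma]^\vir$ pushes forward to the coefficient of $q^\beta$ in $I_\Gamma$. In order to have stacks of finite type, we replace $\fM_\tau$ by a quasi-compact open substack containing $\MM_\tau$ and the images of $K$ and $K_\Gamma$, and $\fM_\Gamma$ by its preimage.

An equivariant map from the glued curve $P$ is an equivariant map from $\widetilde P$ taking the same value at $x$ and $x'$, and one is stable exactly when the other is. We thus have a stack with two descriptions,
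\[ B=K\times_{\fM_\tau}\fM_\Gamma=K_\Gamma\times_{Y\times Y}Y. \]
Let $\pi\colon P\to B$ and $f\colon P\to X$ be the universal glued curve and map. Put $[B]^\vir=\rho^![\fM_\Gamma]$; this is the virtual class of $\phi(f)\colon E(f)\to L_{B/\fM_\Gamma}$. We show that the coefficient of $q^\beta$ on either side of \eqref{axiom} is the pushforward of $[B]^\vir$ to $\MM_\Gamma\times X^\tau$.

\smallskip
\emph{The left hand side.} Let $d=\dim\fM_\tau$, and let $\fA=\fM_\tau\times_{\MM_\tau}\MM_\Gamma$ be the fiber product of $s$ and $\gl$. By Lemma \ref{gluing}, gluing and stabilization define a morphism $h\colon\fM_\Gamma\to\fA$, which is finite because source and target are finite over $\fM_\tau$. The open part of $\fA$ lying over $\MM_\tau\subset\fM_\tau$ is $\MM_\Gamma$, and over this part $h$ is the identity.

At any other point of $\fA$, the curve $C$ is unstable and its stabilization has a node. Each contraction lowers the number of nodes by one, so $C$ has at least two. By \eqref{codim} and the finiteness of $\fA\to\fM_\tau$, it follows that $\dim(\fA\setminus\MM_\Gamma)\leq d-2$. The classes $\gl^![\fM_\tau]$ and $h_*[\fM_\Gamma]$ in $A_{d-1}(\fA)$ both restrict to $[\MM_\Gamma]$, so they are equal by (V1). Now (V2) gives
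\[ \gl^![K]^\vir=\rho^!\,\gl^![\fM_\tau]=\rho^!h_*[\fM_\Gamma]=h_*[B]^\vir, \]
where $h$ also denotes the base change $B\to K\times_{\MM_\tau}\MM_\Gamma$. The pushforward of $\gl^![K]^\vir$ to $\MM_\Gamma\times X^\tau$ is the coefficient of $q^\beta$ in $(\gl\times\id)^*I_\tau$.

\smallskip
\emph{The right hand side.} Let $i\colon B\to K_\Gamma$ and $\epsilon\colon B\to Y$ be the projections, and let $N\cong G/\langle\gamma\rangle\times B$ be the orbit of glued nodes in $P$. Taking the difference of the values at $ax$ and $ax'$ gives an equivariant exact sequence
\[ 0\to f^*T_X\to\nu_*\nu^*f^*T_X\to f^*T_X|_N\to0. \]
An invariant section over $N$ is the same as a $\gamma$-invariant section over the node $\nu(x)$, so $(\pi_*(f^*T_X|_N))^G=\epsilon^*T_Y$. This is the pullback $V$ of the normal bundle of $\Delta$. Applying $(\mathbf R\pi_*-)^G$ and dualizing, we find that the cone of $a_\nu\colon E(f\nu)\to E(f)$ is $V^\vee[1]$.

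Since $f\nu$ is the restriction to $B$ of the universal map over $K_\Gamma$, the chain rule \eqref{chain} is precisely the commutative square required in Lemma \ref{square}, with $\fS=\fM_\Gamma$. Hence
\[ \Delta^![K_\Gamma]^\vir=[B]^\vir. \]
Pushing the class on the left forward to $\MM_\Gamma\times X^\tau\times Y$, and then along $p$, gives the coefficient of $q^\beta$ in $p_*(\id\times\Delta)^*I_\Gamma$.
\end{proof}

Now let $\cH=H^\bullet(X,G)=\bigoplus_mH^\bullet(X^m)$, with coefficients in $\Theta$. Let $\eta$ be the Poincar\'e pairing on each $X^m=X^{m^{-1}}$, and let $\mathbf 1$ be the unit of $H^\bullet(X)$. The correspondence $I_\tau$ induces
\[ \Lambda_\tau(v_1,\dots,v_n)=\sum_\beta(s\rho)_*\big(\ev^*(v_1\times\dots\times v_n)\cap[K_\tau(\beta)]^\vir\big)\,q^\beta. \]
The K\"unneth decomposition of the diagonal of $Y$ is the inverse of its Poincar\'e pairing. So Theorem \ref{main} gives axioms (a) and (b) of Definition \ref{cohft}, with the usual signs for odd classes. These two axioms are what \cite{Pet} calls a non-unital $G$-CohFT.

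\subsection{The flat identity}

It remains to check (c) and (d). Here we follow Behrend's treatment of forgetting tails \cite[Axiom IV]{Beh}. Assume that $\tau$ is stable, or that $(g,n)=(0,2)$ and $\beta\neq0$.

We use Knudsen's description of the universal curve \cite{Knu}, in the version of \cite[Section 9]{AV} and \cite[Section 8]{AGV}: stable maps with one more untwisted marking are parametrized by the universal twisted curve $[P/G]$. Once a lift of that marking is included, this says that the forgetful maps
\[ \pi\colon K_{\tau^+}(\beta)\to K_\tau(\beta)\qquad\text{and}\qquad u\colon\MM_{\tau^+}\to\MM_\tau \]
are the universal curves $P$ (the second for $\tau$ stable). A point $x\in P$ corresponds to a cover $P^+$ of type $\tau^+$ with a \emph{contraction} $c\colon P^+\to P$ taking $x_{n+1}$ to $x$. This means that $c$ is equivariant and respects $x_1,\dots,x_n$, and that on each fiber it is either an isomorphism or collapses the preimage of one rational component with three special points, among them the last marking. One has $\mathbf Rc_*\cO_{P^+}=\cO_P$.

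\begin{lem}\label{forget}
We have $[K_{\tau^+}(\beta)]^\vir=\pi^*[K_\tau(\beta)]^\vir$.
\end{lem}

\begin{proof}
Let $\fP$ be the universal curve $P$ over $\fM_\tau$. \'Etale locally on the base, a cover with a section $x$ can be made stable by adding auxiliary markings away from the orbit of $x$. So the description above holds for prestable covers too, and $\fP$ is the stack of contractions $c\colon P^+\to P$.

The morphism $\fP\to\fM_{\tau^+}$ sending $c$ to $P^+$ is \'etale. Indeed, given an infinitesimal deformation of $P^+$, we obtain one of $c$ by extending the auxiliary markings, forgetting $x_{n+1}$ and stabilizing; and it is unique because $\cO_P=c_*\cO_{P^+}$. The virtual class of $K_{\tau^+}(\beta)=K_\tau(\beta)\times_{\fM_\tau}\fP$ can thus be computed relative to $\fP$, from $\phi(fc)$. As $\mathbf Rc_*\cO_{P^+}=\cO_P$, the map $a_c$ is an isomorphism, and by \eqref{chain} it identifies $\phi(fc)$ with $\phi(f)$. So this class is $\rho^![\fP]$, which equals $\pi^*\rho^![\fM_\tau]$ by (V2).
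\end{proof}

\begin{thm}
The maps $\Lambda_\tau$ make $H^\bullet(X,G)$, with coefficients in the Novikov ring, a $G$-CohFT with flat identity $\mathbf 1$.
\end{thm}

\begin{proof}
For (c), let $\bar\pi\colon\overline P\to K_\tau(\beta)$ be the stabilization of the universal curve $P=K_{\tau^+}(\beta)$; it is the base change of $u$ along $s\rho$. The map $P\to\MM_{\tau^+}\times X^\tau$ factors through the stabilizing map $k\colon P\to\overline P$. Since $k$ is an isomorphism over an open set which is dense in every fiber of $\bar\pi$, we have $k_*\pi^*=\bar\pi^*$ on cycles. By Lemma \ref{forget},
\[ k_*[K_{\tau^+}(\beta)]^\vir=\bar\pi^*[K_\tau(\beta)]^\vir, \]
and pushing forward to $\MM_{\tau^+}\times X^\tau$ gives (c).

For (d), take $\tau=(0;\gamma,\gamma^{-1})$, and let $W$ be the open and closed part of $K_{\tau^+}(\beta)$ over $\xi_\gamma$. If $\beta\neq0$, then $\pi|_W$ is proper and flat of relative dimension one, so $(\pi|_W)_*(\pi|_W)^*=0$ on cycles. Both the insertions and the virtual class are pulled back from $K_\tau(\beta)$, so this $\beta$ contributes nothing. If $\beta=0$, then the cover is $\xi_\gamma$ itself and $f$ is constant on each component. Hence $W=X^\gamma$, and evaluation at $x_1$ or $x_2$ is the identity. As $H^1(P,f^*T_X)=0$, the virtual class is $[X^\gamma]$, and the contribution is $\int_{X^\gamma}v\cup w=\eta(v,w)$.
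\end{proof}

\end{document}
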